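\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathcal E}}
\newcommand\D{{\mathcal D}}
\newcommand\M{{\mathcal M}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\begin{document}

\title[PDE solvable by linear methods]{Multidimensional PDE solvable by linear methods,\\
their contact linearization\\ and irreducibility of the heavenly equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all scalar analytic PDE with irreducible symbol, of any order $\ge2$ and in any dimension,
whose general solution can be expressed through solutions of linear equations, solutions of equations
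in fewer variables, and implicit functions. They are exactly the equations that are linearizable by a
contact transformation. For second order equations we prove the same with ``linear'' replaced by ``semilinear''.
It follows that the heavenly equations in 4D and their integrable deformations define new transcendents.
\end{abstract}

\maketitle

\section{Introduction and main results}

In two independent variables a nonlinear equation can often be solved through linear ones without being
equivalent to them. The Cole--Hopf substitution and Liouville's formula for $u_{xy}=e^u$ are the standard
examples. Calogero \cite{Ca} called such equations C-integrable, to separate them from those that require
a spectral transform. In this paper we find all C-integrable scalar equations with irreducible principal symbol.
This class contains every second order equation whose symbol has rank at least three.

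Our motivation is the following list of Monge--Amp\`ere equations in 4D:
\begin{equation}\label{list}
\begin{array}{ll}
\rm(N)& u_{24}-u_{13}+u_{11}u_{22}-u_{12}^2=0,\\[2pt]
\rm(D)& u_{14}u_{23}-u_{13}u_{24}=c,\\[2pt]
\rm(III)& u_{24}-u_{14}u_{33}+u_{13}u_{34}=c\,u_{34},\\[2pt]
\rm(II)& u_{12}u_{34}-u_{13}u_{24}=c\,u_{14},\\[2pt]
\rm(I)& u_{12}u_{34}-u_{13}u_{24}=c\,(u_{12}u_{34}-u_{14}u_{23}).
\end{array}
\end{equation}
For constant $c$ these are the heavenly equations classified by Doubrov and Ferapontov \cite{DF}.
Kruglikov and Morozov \cite{KM} found functions $c$ of the 1-jet that keep them integrable, and discussed how
large symmetry is related to integrability and to linearizability. Symmetry algebras distinguish the five heavenly
equations from each other and from the wave equation. But, as pointed out in \cite{KM}, contact inequivalent equations
can be related by a B\"acklund transformation. So this leaves open whether the heavenly equations are linear equations in disguise.

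We allow any finite sequence of the following operations: solving a linear system, in any number of variables,
whose coefficients have been found earlier; solving an arbitrary nonlinear equation that involves fewer
directions than the given one; quadratures, substitutions and passing to implicit functions.
Our main result (Theorem \ref{T1}) is:

\smallskip
{\it The general solution of a scalar equation of order $\ge2$ with irreducible symbol can be obtained by these operations
if and only if, near a generic point, the equation is linearizable by a contact transformation.}
\smallskip

Thus neither the Cole--Hopf nor the Liouville mechanism survives in this class. We also prove a version for semilinear systems
(Theorem \ref{T2}) and one for individual solutions (Theorem \ref{T3}). The equations \eqref{list} cannot be
solved even if semilinear systems, such as the Yang--Mills equations with a finite-dimensional
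gauge group, are regarded as solved (Theorem \ref{T4}).

Linearizability by an \emph{invertible} transformation is detected by symmetries \cite{KB} or by conservation laws \cite{ABW},
and for Hirota type equations in 4D by flatness of the characteristic conformal structure \cite{FKN}.
These criteria do not address non-invertible and nonlocal constructions. For ODE the question we consider is that of
irreducibility in the sense of Painlev\'e, settled for his first equation by Nishioka and Umemura \cite{Ni,Um}; see also \cite{CW}.
Superpositions of analytic functions of fewer variables are usually excluded by counting jets, following Ostrowski \cite{Os};
see \cite{Be} for recent results on linear systems. Counting does not help here, because a linear equation has as many solutions as a nonlinear one.

The proof combines several known ideas. We linearize a tower of extensions by means of differentials, as in \cite{Jo}.
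The obstruction we use is an Atiyah class \cite{At}, and its leading term is the resonant three-wave interaction of
Zakharov and Schulman \cite{ZS}. Lemmas \ref{L2} and \ref{L3} are an elementary form of algebraic microlocalization, cf.\ \cite{Gi}.
The main new step is that this obstruction cannot be removed by passing to any tower of the above kind.

In Section \ref{S2} we define solution formulae and state the theorems. Section \ref{S3} contains the algebra:
a division theorem on the characteristic variety. In Section \ref{S4} we use it to convert a solution formula into a contact
transformation. Section \ref{S5} treats the heavenly equations and other examples.

\section{Solvability by linear methods}\label{S2}

Everything is local and holomorphic, and we sum over repeated indices.

\subsection{The equation and its linearization}\label{S21}

Consider an equation of order $m\ge2$ for one function $u(x^1,\dots,x^n)$, and its symbol:
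$$
\E:\ F(x,u,\p u,\dots,\p^mu)=0,\qquad \sigma(\xi)=\sum_{|\alpha|=m}F_{u_\alpha}\xi^\alpha .
$$
We assume throughout that \emph{$\sigma$ is irreducible over $\C$} at the points of $\E$. This is an open condition.
After shrinking $\E$ and a linear change of $x$, the equation is solvable for $\p_n^mu$, and the functions $x$, $u_\alpha$
with $\alpha_n<m$ are coordinates on its infinite prolongation $\E^\infty$, which we take to be connected.

Let $K$ be the field of quotients of holomorphic functions of finitely many of these coordinates, with total derivatives $D_i$.
Reducible forms make up a closed algebraic set, so $\sigma$ is irreducible over every extension of $K$.
We write $Q$ for the cone $\sigma=0$ over an algebraically closed extension. The \emph{rank} of a hypersurface is
the least number of linear forms through which its equation can be expressed. Let $r$ be the rank of $Q$.
Binary forms are reducible, so $3\le r\le n$.

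Let $\D=K[D_1,\dots,D_n]$ be the ring of differential operators and $\ell=\sum F_{u_\alpha}D^\alpha$ the linearization of $F$.
Put $\delta f=df-D_if\,dx^i$, $\theta=\delta u$ and $\theta_i=D_i\theta$. The forms $\delta f$ span the module
$$
\M=\D\theta\simeq\D/\D\ell,\qquad \op{gr}\M=R:=K[\xi]/(\sigma),
$$
where $\M$ is filtered by order. We denote the homogeneous components of $R$ by $R_d$.
Tensor products are taken over the field in use, and $D_i$ acts on them by the Leibniz rule.
The second variation of the equation is the symmetric tensor
$$
\Gamma=\sum F_{u_\alpha u_\beta}\,D^\beta\theta\ot D^\alpha\theta\ \in\M\ot\M .
$$
For a $\D$-module $N$, the derivative along bicharacteristics is
$$
H:N\ot R\to N\ot R,\qquad Hb=\sigma_{\xi_i}D_ib-(D_i\sigma)\,b_{\xi_i}.
$$
It is well defined because $H(\sigma b)=\sigma Hb$.

We use the following standard facts about a finitely generated $\D$-module \cite[Appendix D]{HTT}.
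Any two good filtrations differ by a bounded shift, and a good filtration induces a good one on every submodule.
The \emph{characteristic variety} is the support of the associated graded module. It does not depend on the good filtration,
and in a short exact sequence the variety of the middle term is the union of the other two.

\subsection{Solution formulae}

An \emph{extension} of $\E$ consists of a differential field $L\supset K$, a module $\Omega$ over $\D_L=L[D_1,\dots,D_n]$
that contains $\M_L=L\ot\M$, and a derivation $\delta:L\to\Omega$ that extends $\delta$ and commutes with the $D_i$.
The main example is a covering of $\E^\infty$ in the sense of \cite{KV}, of finite or infinite rank. There $L$ is the field of
meromorphic germs at a point and $\Omega$ is the module of Cartan forms. The inclusion $\M_L\subset\Omega$ says that $u$
is the general solution: no further constraint is imposed on it.

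An \emph{auxiliary function} $(z,V)$ is the formal counterpart of a vector-function $V$ of $p$ arguments, evaluated at $z=z(x)$.
It consists of elements $z^1,\dots,z^p\in L$ and $v^a_\alpha\in L$, where $a$ runs over a finite set and $\alpha\in{\mathbb N}^p$,
subject to the chain rule $D_iv^a_\alpha=v^a_{\alpha+l}D_iz^l$. Its \emph{variations} at fixed $z$ are
$$
\omega^a_\alpha=\delta v^a_\alpha-v^a_{\alpha+l}\,\delta z^l .
$$
They satisfy $D_i\omega^a_\alpha=(D_iz^l)\,\omega^a_{\alpha+l}$, so they span a submodule of $\Omega$.
The number $p$ is arbitrary. If $p=n$ and $\det(D_iz^l)\ne0$, we call $z$ a \emph{chart}.

\begin{dfn}
A solution formula for $\E$ is an extension together with auxiliary functions $(z_j,V_j)$, $1\le j\le s$, such that $\theta\in\Omega_s$.
Here $\Omega_j$ is spanned by the variations of the first $j$ functions, and $\Omega_0=0$.
\end{dfn}

The condition $\theta\in\Omega_s$ holds, for example, if the last function is $(x,u)$.
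An auxiliary function is \emph{known} at step $j$ if its variations lie in $\Omega_{j-1}$. Fixed analytic functions of $z$ are known.
So are the earlier functions of the same arguments $z$, their derivatives, and analytic expressions in these.
We distinguish three kinds of steps.

\begin{itemize}
\item[(L)] A step is \emph{linear} if $V_j$ is the general solution of a linear system whose coefficients and right-hand sides are known
functions of $z_j$. This means that the $v^a_\alpha$ satisfy the system and all its formal derivatives by $z^l_j$, and that modulo $\Omega_{j-1}$
the only linear relations among the $\omega^a_\alpha$ are those given by the homogeneous parts of these equations.
The system may be overdetermined, underdetermined or empty.
\item[(S)] A step is \emph{semilinear} if $z_j$ is a chart and $V_j$ satisfies a square system whose principal part is linear, with known coefficients
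and with nonzero characteristic determinant. The remaining terms are analytic expressions in lower derivatives of $V_j$ and known functions.
\item[(R)] A step is \emph{of lower rank} if, for each finitely generated submodule of $\Omega_j/\Omega_{j-1}$, the characteristic variety is a proper
subvariety with no hypersurface component of rank $\ge r$.
\end{itemize}

Class (R) contains the following steps.
\begin{itemize}
\item Implicit equations, quadratures and Frobenius systems. Their characteristic variety is at most a point.
\item Any function of $p<n$ arguments, whatever equations it satisfies. Its variations are killed by a vector field tangent to the level sets of $z$.
\item Any ODE, and any determined nonlinear PDE with derivatives in fewer than $r$ directions.
\item Any system whose characteristic variety has codimension $\ge2$, that is, whose solutions depend on functions of at most $n-2$ variables.
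\end{itemize}
In particular, a B\"acklund transformation to a linear system gives a formula with one step (L) and one step (R),
provided $u$ is recovered from a solution of the linear system by a system of the last kind. Its order and its change of independent variables are not restricted.

\subsection{Classification of solvable equations}

Below ``near a generic point'' means near every point of an open dense subset of $\E$.

\begin{theorem}\label{T1}
For a scalar equation $\E$ of order $m\ge2$ with irreducible symbol the following are equivalent:
\begin{itemize}
\item[(i)] $\E$ has a solution formula with steps {\rm(L)} and {\rm(R)};
\item[(ii)] $\Gamma=\ell\beta$ for some $\beta\in\M\ot\M$;
\item[(iii)] near a generic point, $\E$ is contact equivalent to a linear equation.
\end{itemize}
\end{theorem}

A scalar equation is \emph{semilinear} if it has the form $\sum_{|\alpha|=m}s^\alpha(x)u_\alpha+f=0$, where $f$ has order less than $m$.

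\begin{theorem}\label{T2}
For a scalar equation $\E$ of order $m=2$ with irreducible symbol the following are equivalent:
\begin{itemize}
\item[(i)] $\E$ has a solution formula with steps {\rm(L)}, {\rm(S)} and {\rm(R)};
\item[(ii)] $\delta\sigma=HX$ in $\M\ot R$ for some $X\in\M\ot R_1$;
\item[(iii)] near a generic point, $\E$ is contact equivalent to a semilinear equation.
\end{itemize}
\end{theorem}

For polynomial equations there is a statement about single solutions, in the classical language of towers of fields.

\begin{theorem}\label{T3}
Let $F$ be a polynomial, and suppose that $\E$ does not satisfy the conditions of Theorem \ref{T1}. Let
$\C(x)=L_0\subset L_1\subset\dots\subset L_s$ be differential fields of meromorphic germs. Assume that each $L_j$ is generated over $L_{j-1}$,
as a differential field, by a function $v$ of one of two kinds:
\begin{itemize}
\item[(a)] $Pv\in L_{j-1}$ for a nonzero linear differential operator $P$ over $L_{j-1}$;
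\item[(b)] the derivatives $Z^\alpha v$ are algebraically dependent over $L_{j-1}$, where $Z=(Z_1,\dots,Z_q)$, $0\le q<r$,
are commuting independent vector fields with coefficients in $L_{j-1}$.
\end{itemize}
Then every solution $u\in L_s$ of $\E$ satisfies a polynomial differential equation that does not hold identically on $\E^\infty$.
\end{theorem}

\section{Division on the characteristic variety}\label{S3}

Fix a differential field $L\supset K$ and put $S=L[\xi]$, $R_L=S/(\sigma)$. We write
$$
R_L\ot R_L=L[k,\xi]/(\sigma(k),\sigma(\xi)),\qquad h(k,\xi)=k_i\,\sigma_{\xi_i}(\xi).
$$
Give $\M\ot\M$ the filtration by total order. On its graded module $R\ot R$ an operator with principal symbol $a$
acts as multiplication by $a(k+\xi)$. Give $\M\ot R$ the filtration by order in $\M$. On its graded module $H$ acts as multiplication by $h$.

\subsection{Resonant triples}

\begin{lem}\label{L1}
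{\rm(a)} Tensor products of copies of $S$ and $R_L$ are domains. The elements $h$ and $a(k+\xi)$, for $0\neq a\in S$, are nonzero in $R_L\ot R_L$.

{\rm(b)} Let $a\in S$ be not divisible by $\sigma$. Then $a(k)$, $a(\xi)$, $a(k+\xi)$ are not zero divisors in $(R_L\ot R_L)/(\sigma(k+\xi))$,
and $a(k)$ is not a zero divisor in $(R_L\ot R_L)/(h)$.
\end{lem}

\begin{proof}
We may pass to the algebraic closure of $L$. A product of irreducible varieties is then irreducible and reduced, which gives the first claim.
The vertex $T=\{k:k_i\sigma_{\xi_i}\equiv0\}$ of $Q$ has dimension $n-r\le n-3$.
If $h(k,\cdot)$ vanishes on $Q$, then $k\in T$, since $h(k,\cdot)$ has degree $m-1$.
If $k+Q\subset Q$, then $\sigma(k+\xi)=\sigma(\xi)$, so again $k\in T$.
As $Q\not\subset T$, we get $h\ne0$, and the irreducible variety $\overline{Q+Q}$ is strictly larger than the hypersurface $Q$.
So it is the whole space, and (a) follows.

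Both rings in (b) are complete intersections of dimension $2n-3$. By the unmixedness theorem, a zero divisor vanishes on a component
of this dimension. Project either variety to $k\in Q$. The fibres have dimension $\le n-2$ outside $T$ and $\le n-1$ over $T$.
Hence the preimage of $Q\cap\{a=0\}$ has dimension at most
$$
\max\{(n-2)+(n-2),\ (n-3)+(n-1)\}=2n-4,
$$
and $a(k)$ is not a zero divisor. The first ring is symmetric in $k$, $\xi$ and $-k-\xi$, which gives the remaining claims.
\end{proof}

Consequently every nonzero operator is injective on $\M\ot\M$. The map $H$ is injective on $\M\ot R$ and raises the order in $\M$ by exactly one.
It is also injective on $\M\ot\M\ot R$, where its symbol is $h(k+k',\xi)\neq0$.

\subsection{Order at a generic characteristic}

Let $\Sigma\subset\D_L$ be the multiplicative set of operators whose principal symbol is not divisible by $\sigma$.
Every nonzero element of $\M_L$ of order $d$ equals $A\theta$ for some $A\in\Sigma$ of order $d$.

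\begin{lem}\label{L2}
For $A\in\Sigma$ and $B\in\D_L$ there are $A'\in\Sigma$ and $B'\in\D_L$ with $A'B=B'A$.
\end{lem}

\begin{proof}
Let $J$ be the annihilator of the class of $B$ in $\D_L/\D_LA$. The characteristic variety of $\D_L/J$ lies in the zero set of the symbol of $A$.
By the Nullstellensatz, a power of this symbol is the symbol of some $A'\in J$.
\end{proof}

\begin{lem}\label{L3}
Let $U\supset\M_L$ be a finitely generated $\D_L$-module. There is a quotient $W$ of $U$, into which $\M_L$ embeds, and an exhaustive separated
$\mathbb Z$-filtration of $W$ with the following properties. It is compatible with the order of operators, it induces the order filtration on $\M_L$,
and every polynomial not divisible by $\sigma$ is injective on $\op{gr}W$.
\end{lem}

\begin{proof}
Let $\deg$ be the degree function of a good filtration on $U$, and put
$$
\nu(w)=\inf_{A\in\Sigma}\bigl(\deg(Aw)-\op{ord}A\bigr)\in{\mathbb Z}\cup\{-\infty\}.
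$$
The expression under the infimum does not increase when $A$ is multiplied on the left by an element of $\Sigma$.
By Lemma \ref{L2}, any two elements of $\Sigma$ have a common multiple of this kind. Hence $\nu(w+w')\le\max(\nu(w),\nu(w'))$.
If $B\neq0$ and $A'B=B'A$, then
$$
\deg(A'Bw)-\op{ord}A'\le\op{ord}B+\deg(Aw)-\op{ord}A .
$$
So $\nu(Bw)\le\op{ord}B+\nu(w)$. For $B\in\Sigma$ equality holds, because $\Sigma B\subset\Sigma$.

Let $W$ be the quotient of $U$ by the submodule $\{\nu=-\infty\}$, filtered by $\nu$.
On $\M_L$ the function $\deg$ differs from the order by a bounded amount. Thus $\nu(\theta)$ is finite, and we shift $\nu$ to make it zero.
Then $\nu(A\theta)=\op{ord}A$ for $A\in\Sigma$, so $\nu$ is the order on $\M_L$.
Homogeneous polynomials not divisible by $\sigma$ are injective on $\op{gr}W$. Associated primes of a graded module are homogeneous,
so they all lie in $(\sigma)$. This gives the last claim.
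\end{proof}

Thus $\op{gr}W$ embeds in its localization $G$ at the prime $(\sigma)$. This is a module over the discrete valuation ring $O=S_{(\sigma)}$,
and it contains the residue field $\kappa$ of $O$, which is the field of fractions of $R_L$.

\begin{lem}\label{L4}
Let $f\in L[k,\xi]$ be nonzero in $R_L\ot R_L$. Then $f$ is injective on $G\ot G$. If $t\in G\ot G$ and $ft\in\kappa\ot\kappa$, then $t\in\kappa\ot\kappa$.
\end{lem}

\begin{proof}
Every $O$-module is a union of finitely generated ones, and these are successive extensions of copies of $O$ and $\kappa$.
By Lemma \ref{L1}(a) the rings $O\ot O$, $O\ot\kappa$, $\kappa\ot O$, $\kappa\ot\kappa$ are domains in which $f\ne0$.
So $f$ is injective on the tensor product over $L$ of any two $O$-modules.
Apply this to $G\ot G$, and to the two layers $(G/\kappa)\ot G$ and $\kappa\ot(G/\kappa)$ of $(G\ot G)/(\kappa\ot\kappa)$.
\end{proof}

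\subsection{The division theorem}

We now show that an equation which can be solved in some larger module, even with denominators, can already be solved in $\M$.

\begin{prop}\label{P1}
Let $\Omega$ be any $\D_L$-module containing $\M_L$.

{\rm(a)} Let $A'\ell=\ell'A$ with $A,A'\in\Sigma$. Suppose that $\gamma\in\M\ot\M$ satisfies
$C(A'\gamma-\ell't)=0$ for some $t\in\Omega\ot\Omega$ and $0\ne C\in\D_L$. Then $\gamma\in\ell(\M\ot\M)$.

{\rm(b)} Suppose that $\gamma\in\M\ot R_m$ satisfies $\gamma=HY$ for some $Y\in\Omega\ot R_1$. Then $\gamma\in H(\M\ot R_1)$.
\end{prop}

\begin{proof}
Replace $\Omega$ by a finitely generated submodule containing $\M_L$ and the components of $t$ or $Y$, and then by its quotient $W$ from Lemma \ref{L3}.
The tensor filtration of $W\ot W$ is separated, with graded module $\op{gr}W\ot\op{gr}W\subset G\ot G$.
A bar will denote the leading symbol of a nonzero element.

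(a) By Lemmas \ref{L1}(a) and \ref{L4}, a nonzero operator is injective on $W\ot W$ and multiplies leading symbols by its own symbol at $k+\xi$.
So $A'\gamma=\ell't$. This identity persists if we replace $(\gamma,t)$ by $(\gamma-\ell\beta,\,t-A\beta)$, where $\beta\in\M\ot\M$.
We may therefore assume that $\gamma$ has least order in its class modulo $\ell(\M\ot\M)$.

Suppose $\gamma\neq0$. By minimality, $\bar\gamma$ is not divisible by $\sigma(k+\xi)$ in $R\ot R$, and hence not in $R_L\ot R_L$.
The symbols $a'$ of $A'$ and $l'$ of $\ell'$ satisfy
$$
a'(k+\xi)\,\bar\gamma=l'(k+\xi)\,\bar t .
$$
Here $\sigma$ divides $l'$, because $A'\ell=\ell'A$ and $A\in\Sigma$. By Lemma \ref{L4}, $\bar t\in\kappa\ot\kappa$. Clearing denominators we get
$$
b(k)\,c(\xi)\,a'(k+\xi)\,\bar\gamma\in\sigma(k+\xi)\,(R_L\ot R_L),
$$
where $b,c,a'$ are not divisible by $\sigma$. This contradicts Lemma \ref{L1}(b).

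(b) Assume in the same way that $\gamma\ne0$ has least order modulo $H(\M\ot R_1)$. Then $\bar\gamma$ is not divisible by $h$.
By Lemma \ref{L4} we have $\bar\gamma=h\bar Y$ and $\bar Y\in(\kappa\ot\kappa)\cap(G\ot R_L)=\kappa\ot R_L$.
So $b(k)\bar\gamma\in h\,(R_L\ot R_L)$ for some $b$ not divisible by $\sigma$. This again contradicts Lemma \ref{L1}(b).
\end{proof}

\section{From a solution formula to a contact transformation}\label{S4}

\subsection{Connections}

Let $(L,\Omega,\delta)$ be an extension. For $C=\sum c_\alpha D^\alpha$ and an element $w$ of a $\D_L$-module $N$, put
$\delta C\cdot w=\sum\delta c_\alpha\ot D^\alpha w\in\Omega\ot N$. In this notation $\Gamma=\delta\ell\cdot\theta$. Since $\delta$ commutes with the $D_i$,
\begin{equation}\label{leib}
\delta(CC')\cdot w=\delta C\cdot(C'w)+C(\delta C'\cdot w).
\end{equation}
A \emph{connection} on $N$ is an additive map $\nabla:N\to\Omega\ot N$ such that
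$$
\nabla(Cw)=\delta C\cdot w+C\nabla w .
$$
Equivalently, $\nabla$ obeys the Leibniz rule for functions and commutes with the $D_i$.
By \eqref{leib}, condition (ii) of Theorem \ref{T1} says exactly that there is a connection $\M\to\M\ot\M$, namely the one with $\nabla\theta=-\beta$.

\begin{prop}\label{P2}
Let $N$ be a module with a connection, and $\pi:N\to\Omega$ a homomorphism with $\pi(N)\cap\M_L\neq0$.
Assume that each element of $\ker\pi$ is killed by a nonzero operator. Then $\Gamma\in\ell(\M\ot\M)$.
\end{prop}

\begin{proof}
Choose $w\in N$ with $\pi w=A\theta$, $A\in\Sigma$. By Lemma \ref{L2}, $A'\ell=\ell'A$ for some $A'\in\Sigma$.
Then $\ell'w\in\ker\pi$, so $C\ell'w=0$ for some $C\ne0$.
Apply $(1\ot\pi)\nabla$ to this equality. With $t_0=(1\ot\pi)\nabla w$, formula \eqref{leib} and $\ell'A\theta=0$ give
$$
C\bigl(\delta\ell'\cdot(A\theta)+\ell't_0\bigr)=0 .
$$
Applying \eqref{leib} to $A'\ell=\ell'A$ we also get $A'\Gamma=\delta\ell'\cdot(A\theta)+\ell'(\delta A\cdot\theta)$.
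Hence $C(A'\Gamma-\ell't)=0$ with $t=\delta A\cdot\theta-t_0$, and Proposition \ref{P1}(a) applies.
\end{proof}

\subsection{Straightening the symbol}\label{S42}

For $Y=Y^i\xi_i$ with $Y^i\in\Omega$, define a derivation $\delta_Y:L[\xi]\to\Omega[\xi]$ by
$$
\delta_Yf=\delta f+Y^iD_if\quad(f\in L),\qquad \delta_Y\xi_i=-(D_iY^j)\,\xi_j .
$$
Then $\delta_Y\sigma=\delta\sigma-HY$. Suppose that $z$ is a chart with $\delta_Yz^l=0$. Then $\delta_Y(D_iz^l)=-(D_iY^j)D_jz^l$.
So the momenta $\zeta_l$, defined by $\xi_i=\zeta_lD_iz^l$, satisfy $\delta_Y\zeta_l=0$. In other words, $\delta_Y$ is the variation at fixed $(z,\zeta)$.

\begin{prop}\label{P3}
Suppose that $\delta\sigma=HX$ in $\M\ot R$, where $X^i=a^{ij}\theta_j+b^i\theta$ and $a^{ij}=a^{ji}$.
Then near a generic point a contact transformation maps $\E$ to a semilinear equation.
If $\E$ satisfies condition {\rm(ii)} of Theorem \ref{T1}, so does the new equation.
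\end{prop}

\begin{proof}
Extend $\delta_X$ to an odd derivation of $(\Lambda^\bullet\M)[\xi]$, acting on forms as $\delta+X^i\wedge D_i$. Put
$\Theta^i=\delta X^i+X^j\wedge D_jX^i$ and $\Theta=\Theta^i\xi_i$. A direct calculation gives
$$
\delta_X^2f=\Theta^iD_if,\qquad \delta_X^2\xi_i=-(D_i\Theta^j)\,\xi_j,\qquad\text{hence}\qquad\delta_X^2\sigma=-H\Theta .
$$
By assumption $\delta_X\sigma=\tau\sigma$ for some $\tau\in\M$, so $\delta_X^2\sigma$ is divisible by $\sigma$.
Thus $H\Theta=0$ in $\Lambda^2\M\ot R$. Since $H$ is injective and $R_1$ has the basis $\xi_i$, we get $\Theta^i=0$.

On Cartan forms $d=\delta+dx^j\wedge D_j$. The independent 1-forms $\eta^i=dx^i-X^i$ therefore satisfy
$$
d\eta^i=-\Theta^i-\eta^j\wedge D_jX^i=-\eta^j\wedge D_jX^i .
$$
They are defined on a finite prolongation of $\E$. Near a point where they are holomorphic, the Frobenius theorem gives
functions $y^1,\dots,y^n$ whose differentials span the same space. Each $\eta^i$ is a combination of $dx^j$, $du$, $du_j$,
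so the $y^i$ are functions on $J^1$. As $\eta^i(D_j)=\delta^i_j$, they form a chart. As $df=\delta_Xf+(D_if)\,\eta^i$ for every $f$, we have $\delta_Xy^i=0$.

Modulo $\theta$ and the $\eta^i$,
$$
d\theta=dx^j\wedge\theta_j\equiv a^{jl}\theta_l\wedge\theta_j=0 .
$$
So the Pfaffian system $\langle dy^i,\theta\rangle$ on $J^1$ is integrable, and $\theta=\mu\,(dw-w_i\,dy^i)$ for some functions $w$, $w_i$ and $\mu\ne0$.
Since $\theta$ is a contact form, $(y,w,w_i)$ are contact coordinates.

Up to a factor, the symbol of the transformed equation is $\sigma$ written in the momenta $\zeta$ of the chart $y$.
The equality $\delta_X\sigma=\tau\sigma$ shows that the ratios of its coefficients are killed by $\delta_X$, so they depend on $y$ only.
Hence the fibres of the new equation over $J^{m-1}$ are affine hyperplanes whose direction depends on $y$ only. This means that it is semilinear.

Finally, the module of Cartan forms is unchanged, and the new vertical differential is $\delta_X$.
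If $\nabla$ is a connection on $\M$, then $\nabla'=\nabla+X^i\ot D_i$ obeys the Leibniz rule for $\delta_X$.
A new total derivative has the form $c^iD_i$ with $\delta_X(c^i\xi_i)=0$, that is, $\delta_Xc^j=c^iD_iX^j$.
This is precisely the condition for it to commute with $\nabla'$. So $\nabla'$ is a connection for the new equation.
\end{proof}

\subsection{Proofs of the theorems}

Given a solution formula, let $j$ be the least index with $\Omega_j\cap\M_L\ne0$. We call step $j$ \emph{critical}.
The module $\M_L$ embeds in $\bar\Omega=\Omega/\Omega_{j-1}$. So $(L,\bar\Omega,\delta)$ is again an extension of $\E$,
and $\Omega_j/\Omega_{j-1}$ contains a nonzero submodule of $\M_L$. The graded module of such a submodule is a nonzero ideal of the domain $R_L$.
Hence its characteristic variety is $Q$, and \emph{the critical step is not of lower rank}.

\begin{proof}[Proof of Theorem \ref{T1}]
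(i)$\Rightarrow$(ii). The critical step $(z,V)$ is linear. We work with the extension $\bar\Omega$. On the $L$-space $E$ with basis $e^a_\alpha$ put
$$
D_ie^a_\alpha=(D_iz^l)\,e^a_{\alpha+l},\qquad\nabla e^a_\alpha=\delta z^l\ot e^a_{\alpha+l}.
$$
This makes $E$ a $\D_L$-module, and $\nabla$ commutes with the $D_i$, so it is a connection.

Let $\rho=\sum c^\alpha_ae^a_\alpha$ be the homogeneous part of an equation of the prolonged linear system,
and $\p_l\rho$ its formal derivative by $z^l$. Each coefficient $c$ is a known function of $z$. So $D_ic=(\p_lc)D_iz^l$, and $\delta c=(\p_lc)\,\delta z^l$ in $\bar\Omega$. Therefore
$$
D_i\rho=(D_iz^l)\,\p_l\rho,\qquad \nabla\rho=\delta z^l\ot\p_l\rho .
$$
Thus the quotient $N$ of $E$ by the span of all such $\rho$ is a module with a connection.
By the definition of a linear step, $e^a_\alpha\mapsto\omega^a_\alpha$ is an isomorphism of $N$ onto $\Omega_j/\Omega_{j-1}\subset\bar\Omega$.
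Proposition \ref{P2} gives (ii).

\smallskip
(ii)$\Rightarrow$(iii). The tensor $\Gamma$ is symmetric and $\ell$ is injective on $\M\ot\M$, so $\beta$ is symmetric.
If $\beta\neq0$, write $\beta=B\theta$, where $B$ is an operator with coefficients in $\M$ of least possible order $d$.
Its symbol $b\in\M\ot R_d$ is nonzero. Then $\Gamma=(\ell\circ B-B\circ\ell)\,\theta$ has order exactly $d+m-1$ in the second factor, with symbol $Hb\ne0$.
But $\Gamma=\delta\ell\cdot\theta$ has order at most $m$ in the second factor, and its term of order $m$ is $\delta\sigma$.
So $d\le1$. By symmetry, $\beta$ has order at most one in each factor:
$$
\beta=a^{ij}\theta_j\ot\theta_i+b^i(\theta\ot\theta_i+\theta_i\ot\theta)+c\,\theta\ot\theta,\qquad a^{ij}=a^{ji}.
$$
Comparing the terms of order $m$ we obtain
\begin{equation}\label{HX}
\delta\sigma=HX,\qquad X^i=a^{ij}\theta_j+b^i\theta .
\end{equation}

By Proposition \ref{P3} we may now assume that $F$ is semilinear and that (ii) still holds.
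Then $\delta\sigma=0$, so \eqref{HX} gives $X=0$ and $\beta=\chi\ot\theta$ with $\chi=c\,\theta$.
The equality $\Gamma=\ell\beta$ says that the operators $\delta\ell$ and $\ell\circ\chi-\chi\,\ell$ agree on $\theta$.
Both have order less than $m$, so
\begin{equation}\label{gauge}
\delta\ell=\ell\circ\chi-\chi\,\ell .
\end{equation}
The terms of order $m-1$ in \eqref{gauge} show that $\sigma_{\xi_i}D_i\chi$ is $\delta$-exact. Since $\delta\sigma=0$, it follows that $H(\delta\chi)=0$.
Hence $\delta\chi=\delta c\wedge\theta=0$, that is, $c=c(x,u)$.

Choose $\Phi(x,u)$ with $\Phi_{uu}=c\,\Phi_u$ and $\mu=\Phi_u\neq0$. Then $\delta\mu=\mu\chi$, and \eqref{gauge} becomes $\delta(\mu\circ\ell\circ\mu^{-1})=0$.
In terms of $w=\Phi(x,u)$ we have $\mu F=\sum_{|\alpha|=m}s^\alpha(x)w_\alpha+\tilde f$, where $\tilde f$ has order less than $m$.
On $\E$ the linearization of this expression is $\mu\circ\ell\circ\mu^{-1}$. The jets of order less than $m$ are unconstrained,
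so all the derivatives $\tilde f_{w_\alpha}$ depend on $x$ only. Thus the equation for $w$ is linear.

\smallskip
(iii)$\Rightarrow$(i). The linearizing variables $(y,w)$ give a formula with a single linear step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i)$\Rightarrow$(ii). If the critical step is linear, we obtain \eqref{HX} as above. Suppose it is semilinear, with chart $z$ and characteristic determinant $q$.
Define $Y^i\in\bar\Omega$ by $\delta_Yz^l=0$. The coefficients of $q$, as a polynomial in $\zeta$, are known, so $\delta_Yq=0$ in $\bar\Omega[\xi]$.
The variations of $V$ satisfy the linearized system modulo $\Omega_{j-1}$. So $q$ vanishes on the characteristic variety of $\Omega_j/\Omega_{j-1}$, which contains $Q$.

Write $q=\sigma^eq_1$, where $e\ge1$ and $\sigma$ does not divide $q_1$. Then $e\,q_1\delta_Y\sigma+\sigma\,\delta_Yq_1=0$.
The module $\bar\Omega\ot R_L$ is free over the domain $R_L$, so $\delta_Y\sigma=0$ in it. This means $\delta\sigma=HY$, and Proposition \ref{P1}(b) gives (ii).

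(ii)$\Rightarrow$(iii). The coefficients of $\delta\sigma$ have order at most two, so $X^i=a^{ij}\theta_j+b^i\theta$. Comparing the terms of order two gives
\begin{equation}\label{top}
\Gamma_2(k,\xi):=\sum_{|\alpha|=|\beta|=2}F_{u_\alpha u_\beta}k^\beta\xi^\alpha=h(k,\xi)\,a^{ij}k_j\xi_i\quad\text{in }R\ot R .
\end{equation}
For $m=2$ both $\Gamma_2$ and $h$ are symmetric, and $R\ot R$ is a domain. So $a^{ij}=a^{ji}$, and Proposition \ref{P3} applies.

(iii)$\Rightarrow$(i). The new variables give a formula with a single semilinear step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $u$ satisfies no additional equation. Then the differential field generated by $u$ over $\C(x)$ is isomorphic to the subfield $K_0\subset K$
generated by the jet coordinates. Section \ref{S3} and Proposition \ref{P2} are purely algebraic and hold with $K_0$ in place of $K$.

Put $L=L_s$, and let $\Omega$ be the space of K\"ahler differentials of $L$ over $\C(x)$. It has a unique $\D_L$-module structure
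for which the universal derivation $\delta$ commutes with the $D_i$ \cite{Jo}. The parametric derivatives of $u$ are algebraically independent, so $\M_L\subset\Omega$.
Let $\Omega_j$ be the span of $\delta L_j$, and let $j$ be the critical index. The module $\Omega_j/\Omega_{j-1}$ is generated by $\delta v$, and its characteristic variety contains $Q$.

In case (b), take a relation of least degree among the $Z^\alpha v$. Its differential shows that the class of $\delta v$ is killed by a nonzero operator $\sum c_\alpha Z^\alpha$.
The symbol of this operator is a polynomial in $q<r$ linear forms, so it is not divisible by $\sigma$. Hence this case is not critical.

In case (a), the coefficients of $P$ are killed by $\delta:L\to\bar\Omega$. So $N=\D_L/\D_LP$ has a connection that vanishes on the generator.
Sending the generator to $\delta v$ maps $N$ onto $\Omega_j/\Omega_{j-1}$. The characteristic variety of $N$ is a proper subvariety,
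so each element of $N$ is killed by a nonzero operator. Proposition \ref{P2} gives condition (ii) of Theorem \ref{T1}, contrary to the assumption.
\end{proof}

\begin{rk}
Condition {\rm(ii)} of Theorem \ref{T1} is a finite test. One divides the leading symbol of $\Gamma$ by $\sigma(k+\xi)$ in $R\ot R$,
subtracts the corresponding term $\ell\beta$, and repeats. The equation is solvable exactly when every division is possible.
The linearizing transformation is then found from Frobenius systems and quadratures.
\end{rk}

\section{Irreducibility of the heavenly equations}\label{S5}

\subsection{The five types and their deformations}

In \eqref{list} we allow $c$ to be any analytic function of the 1-jet. We exclude $c\equiv0$ in the cases D and II, and $c\equiv0$, $c\equiv1$ in the case I.
This covers the nonlinear equations of \cite{DF} and their deformations of these forms in \cite{KM}.

\begin{theorem}\label{T4}
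Near a point where its symbol is non-degenerate, none of the equations \eqref{list} has a solution formula with steps {\rm(L)}, {\rm(S)} and {\rm(R)}.
\end{theorem}

\begin{proof}
Otherwise \eqref{top} holds. Fix a generic 1-jet, so that $c$ is a number. The Hessians satisfying the equation form an irreducible quadric.
At its points with non-degenerate $\sigma$, the part of bidegree $(2,2)$ of the ideal $(\sigma(k),\sigma(\xi),h)$ has constant dimension.
So membership of $\Gamma_2$ in this ideal is a Zariski closed condition there. By \eqref{top} it holds on an open set, and hence at all such points.
It therefore suffices to find one such Hessian, and covectors $k,\xi$ spanning a plane in $Q$, with $\Gamma_2(k,\xi)\ne0$.

Let $F$ be the left-hand side minus the right-hand side, and put $p_{ij}=k_i\xi_j-k_j\xi_i$.
The minor $u_{ia}u_{jb}-u_{ib}u_{ja}$ contributes $p_{ij}p_{ab}$ to $\Gamma_2$. Second derivatives not mentioned below are zero.

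\smallskip
(N) Take $u_{ij}=0$, so $\sigma=\xi_2\xi_4-\xi_1\xi_3$.
For $k=(1,0,0,0)$ and $\xi=(0,1,0,0)$ we get $\Gamma_2=p_{12}^2=1$.

\smallskip
(D) Take $u_{14}=1$, $u_{23}=c$, so $\sigma=c\,\xi_1\xi_4+\xi_2\xi_3$.
For $k=(1,0,1,0)$ and $\xi=(0,-c,0,1)$ we get $\Gamma_2=-p_{12}p_{34}=c$.

\smallskip
(III) Take $u_{13}=c$, $u_{34}=1$, so $\sigma=\xi_1\xi_3+\xi_2\xi_4$.
For $k=(1,0,0,1)$ and $\xi=(0,-1,1,0)$ we get $\Gamma_2=p_{13}p_{34}=-1$.

\smallskip
(II) Take $u_{12}=u_{14}=1$, $u_{34}=c$, so $\sigma=c\,\xi_1(\xi_2-\xi_4)+\xi_3\xi_4$.
For $k=(1,0,-c,0)$ and $\xi=(0,2,0,1)$ we get $\Gamma_2=p_{14}p_{23}=2c$.

\smallskip
(I) Put $e=1-c$. Take $u_{12}=u_{13}=u_{34}=1$, $u_{24}=e$, so $\sigma=e\,\xi_1(\xi_2-\xi_3)+\xi_4(e\,\xi_3-\xi_2)$.
For $k=(1,0,0,\lambda)$ and $\xi=(0,e(\lambda-1),\lambda-e,0)$ we get
$$
\Gamma_2=p_{14}p_{23}-c\,p_{13}p_{24}=c\,e\,\lambda(\lambda-1)(\lambda-e),
$$
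which is nonzero for generic $\lambda$.
\end{proof}

\begin{rk}
Suppose that the coefficients of $\sigma$ depend on $u$ alone and are not proportional to constants.
Then $\delta\sigma$ is nonzero of order zero in $\M\ot R$, so it is not in the image of $H$.
Thus the conclusion of Theorem \ref{T4} also holds for the dispersionless KP, $SU(\infty)$ Toda and Khokhlov--Zabolotskaya equations.

For $\Delta u=f(x,u)$ we have $\Gamma=-f_{uu}\,\theta\ot\theta$, whereas $\ell$ raises the order by two.
So for $n\ge3$ this equation has a formula with steps {\rm(L)} and {\rm(R)} only if $f_{uu}=0$.
Liouville's equation shows that this fails for $n=2$, where the symbol is reducible.
\end{rk}

\subsection{Self-duality is inherited}

Let $n=4$, $m=2$, and let $\sigma$ be non-degenerate, so that it defines a conformal structure on every solution.
By \cite{CK}, integrability by a non-degenerate dispersionless Lax pair is equivalent to self-duality of this structure, when the latter holds nontrivially.
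Call a step \emph{self-dual} if the characteristic varieties of the finitely generated submodules of $\Omega_j/\Omega_{j-1}$ lie in the null cone of a
conformal structure over $L$, one half of whose Weyl tensor vanishes. Solving any heavenly equation, in any chart, is such a step.

\begin{prop}
If $\E$ has a solution formula with linear, self-dual and lower rank steps, then either $\E$ is contact linearizable near a generic point,
or its conformal structure is self-dual for a suitable orientation.
\end{prop}

\begin{proof}
If the critical step is linear, the proof of Theorem \ref{T1} applies. Otherwise $Q$ lies in the null cone of the critical step, so the two conformal structures coincide.
\end{proof}

For instance, the Khokhlov--Zabolotskaya equation fails the self-duality test \cite{KM}. So it cannot be solved even in terms of heavenly transcendents.

\section{Conclusion}

For scalar equations with irreducible symbol, local linear methods solve nothing beyond what a contact transformation already solves.
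In particular, the integrability of the heavenly equations cannot be reduced to linear or semilinear PDE.
This does not conflict with their twistor description, which uses a nonlinear Riemann--Hilbert problem in the spectral parameter.
Such problems, and contour integrals, are not among the operations considered here.

We have not treated reducible symbols or systems. There the answer must be different, as Liouville's equation and triangular systems such as
$\Delta v=0$, $\Delta w=v^2$ show. The critical step and the Atiyah class make sense for them as well, and it would be interesting
to know whether triangular systems and their quotients by symmetry pseudogroups account for all solvable cases with irreducible characteristic variety.

\end{document}
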